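\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Si}{\operatorname{Si}}
\begin{document}

\title{Height, width and lifetime of the Raman spike\\ for a weak Stokes seed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The damped stimulated Raman scattering system is studied, with no truncation of the medium response, for a Stokes seed of small relative amplitude $e^{-\gamma}$. For an arbitrary modulation of the seed we prove an explicit formula for the depleted pump, with an error bound. It involves only a Gaussian average $G$ of the seed. When $\inf|G|\gg\gamma^{-1/2}$ the formula holds at all distances, and the Raman spike dies permanently at the distance $\gamma-\log\inf|G|$. For a phase jump of amplitude $\alpha$ and duration $\delta$ this gives the position, height and width of the spike, and shows that its formation is not governed by $\alpha/\delta$. Near a simple zero of $G$ the solutions converge to a universal one-parameter family. Finally we prove that there is an amplitude near $\pi+\Si(\pi)\delta/\sqrt{\pi\gamma}$ for which the spike never dies.
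\end{abstract}

\section{Introduction}

A long laser pulse crossing a Raman active gas gives up its energy to the Stokes wave. In 1983 Dr\"uhl, Wenzel and Carlsten saw that the depleted pump sometimes recovers for a short time, and traced this spike to a phase shift of $\pi$ in the Stokes seed \cite{dwc,wcd}. Spikes can also start from quantum noise \cite{eb}, and small frequency offsets make them decay \cite{msc}.

Without damping, the equations of stimulated Raman scattering (SRS) are integrable \cite{chu}, and their solitons are transient in a finite pulse \cite{menyuk}. The effect of damping on solitons was studied by perturbation methods in \cite{kaup,da}. Claude and Leon \cite{cl} solved an undamped model with a broadened line and inserted in the solution a damping factor taken from the linear limit. In their approximation the spike is a zero of the reflection coefficient. Another approach starts from the undepleted amplifier, whose Bessel kernel and gain narrowing are classical \cite{carman,rm}. The idea that spikes grow from the near zeros and phase jumps of this linear Stokes field underlies the studies of their statistics \cite{eb,rlw}. We know of no error estimate for these descriptions of the damped and depleted system.

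Caputo and Maimistov \cite{cm} asked how the spike depends on the amplitude $\alpha$ (their $a_f$) and duration $\delta$ of the phase jump. They expanded the medium response in time derivatives and reduced the truncated system to two hyperbolic equations. They found that depletion starts at a stagnation distance $\gamma$, that a spike forms when $\alpha/\delta$ is large, and that its width is of order $\delta$ up to a logarithm. The neglected derivatives are not small for a fast jump, and the characteristics cross as the spike forms.

Here we keep the full equations and use the weakness of the seed as the small parameter. The goals are to
\begin{enumerate}
\item compute the depleted pump, with a proved error, for any modulation of the seed;
\item find the distance at which a spike disappears, and show that it does not come back;
\item obtain the formation criterion, position, height and width for a phase jump;
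\item describe the exceptional jumps whose spikes live longer.
\end{enumerate}

The basic result is
\begin{equation}\label{main}
|a(x,t)|^2=\frac1{1+e^{2(x-\gamma)}|G(t-x)|^2}
+O\!\left(\frac{1+e^{x-\gamma}}{\sqrt\gamma}\right),
\end{equation}
where $a$ is the pump, $e^{-\gamma}f(t)$ is the relative seed, and
\begin{equation}\label{G}
G(\tau)=\frac1{\sqrt{4\pi\gamma}}\int_{-\infty}^{\infty}e^{-(\tau-s)^2/4\gamma}f(s)\,ds .
\end{equation}
This turns the picture of \cite{eb,rlw} into a theorem. It confirms the stagnation distance of \cite{cm}, but it contradicts their criterion and their width when the seed is weak. Three further results reach distances where the error bound in (\ref{main}) is no longer small: permanent extinction, a universal critical spike, and the existence of a jump whose spike never dies.

Section 2 sets up the model and section 3 proves (\ref{main}). Extinction is treated in section 4 and phase jumps in section 5. The universal spike is constructed in section 6 and the permanent one in section 7. Section 8 concludes.

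\section{The model and a comparison inequality}

As in the analysis of the spike in \cite{cm}, the total intensity is constant in time. We normalize it to 1 and use the relaxation time and the gain length as units. The pump $a$, the Stokes wave $b$ and the medium wave $q$ then satisfy
\begin{equation}\label{srs}
a_x=qb,\qquad b_x=-q^*a,\qquad q_t+q=-ab^*,\qquad |a|^2+|b|^2=1 .
\end{equation}
The input is
\[
b(0,t)/a(0,t)=e^{-\gamma}f(t),\qquad |f|\le1,
\]
where $f$ is any complex Borel function. We take the solution for which $q$ is bounded in the past:
\[
q=-K(ab^*),\qquad (Kv)(t)=\int_0^\infty e^{-s}v(t-s)\,ds .
\]
If $f=0$ before some instant, then $q=0$ up to that instant. By causality, a rectangular pulse entering a medium at rest is therefore included. Throughout, $\gamma$ exceeds an absolute constant. The constants $C$ and those in $O(\cdot)$ are absolute unless a dependence is indicated.

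Introduce the unit vector $S=(z,n)\in\mathbb C\times\mathbb R$ with $z=2a^*b$ and $n=|a|^2-|b|^2$, and put $V=-2q^*$. Then (\ref{srs}) gives
\begin{equation}\label{bloch}
S_x=R(V)S:=\bigl(nV,\,-\Rea V^*z\bigr),\qquad V=Kz .
\end{equation}
The operator $R(V)$ is antisymmetric and has norm $|V|$. Equation (\ref{bloch}) is an ordinary differential equation in the space of bounded functions of $t$. It preserves $|S|=1$, so it has a unique global solution.

We have $S=\Sigma(b/a)$, where $\Sigma$ is the stereographic map
\[
\Sigma(u)=\frac{(2u,\,1-|u|^2)}{N},\quad N=1+|u|^2,\qquad
|\Sigma(u)-\Sigma(u')|=\frac{2|u-u'|}{\sqrt{NN'}} .
\]
In the coordinate $u$, the vector field $R(V)$ is $(V+V^*u^2)/2$. For constant $f$ the exact solution is $\Sigma(e^{x-\gamma}f)$.

Let $\tilde S=(\tilde z,\tilde n)$ be a unit vector field with residual $r=\tilde S_x-R(K\tilde z)\tilde S$, and let $\Delta=|S-\tilde S|$. Then
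\[
(S-\tilde S)_x=R(V)(S-\tilde S)+R\bigl(K(z-\tilde z)\bigr)\tilde S-r .
\]
The first term does not change lengths, so $\Delta(x)\le\Delta(x_0)+\int_{x_0}^x(K\Delta+|r|)\,dx'$. Since $K$ is positive and $\Delta\le2$, iteration gives
\begin{equation}\label{comp}
\Delta(x)\le e^{(x-x_0)K}\Delta(x_0)+\int_{x_0}^xe^{(x-x')K}|r(x')|\,dx' .
\end{equation}
Expanding the exponential shows that
\begin{equation}\label{poisson}
(e^{\ell K}v)(t)=e^{\ell}\,\langle v(t-Y_\ell)\rangle .
\end{equation}
The brackets denote an average over $Y_\ell$, which is a sum of independent unit exponential variables whose number is Poisson with mean $\ell$. The mean of $Y_\ell$ is $\ell$ and its variance is $2\ell$.

\section{A uniform approximation: the saturated linear wave}

Without depletion, $u=b/a$ obeys $u_x=Ku$. The solution of this linear problem is
\begin{equation}\label{lin}
u(x,t)=e^{x-\gamma}F(x,t),\qquad F(x,t)=\langle f(t-Y_x)\rangle .
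\end{equation}
The law of $Y_x$ consists of an atom $e^{-x}$ at $0$ and the classical kernel \cite{carman}
\[
p_x(y)=e^{-x-y}\sqrt{x/y}\;I_1(2\sqrt{xy}),\qquad y>0 .
\]
For $y=x+\xi\sqrt x$ with $|\xi|\le x^{1/6}$, the expansion $I_1(s)=e^s(2\pi s)^{-1/2}(1+O(1/s))$ gives
\[
p_x(y)=(4\pi x)^{-1/2}e^{-\xi^2/4}\Bigl[1+O\bigl((1+|\xi|^3)/\sqrt x\bigr)\Bigr].
\]
This range carries all but $O(x^{-1/2})$ of the Gaussian mass. Both laws have mass one, so they differ by $O(x^{-1/2})$ in total variation.

A Gaussian average of $f$ with variance $2x$ has $t$-derivative $O(x^{-1/2})$ and $x$-derivative $O(1/x)$. Hence for $x\ge\gamma/2$
\begin{align}
|F(x,t)-G(t-x)|&\le C\bigl(\gamma^{-1/2}+|x-\gamma|/\gamma\bigr),\label{FG}\\
|u(x,t)-u(x,t')|&\le C\epsilon(x)\,(1+|t-t'|),\label{mod}
\end{align}
where
\[
\epsilon(x)=\gamma^{-1/2}e^{x-\gamma} .
\]
Amplification has thus made the Stokes wave slow, however abrupt the seed was.

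We now compute the residual of $\Sigma(u)$ for any solution of $u_x=Ku$. Put $g=u|u|^2/N$, so that $g=u-u/N=u^2(u^*/N)$. Then
\begin{align*}
|r|&=\frac2N\left|Ku-K(u/N)-u^2K(u^*/N)\right|\\
&=\frac2N\left|(K-1)g-u^2(K-1)(u^*/N)\right| .
\end{align*}
In particular
\begin{equation}\label{cubic}
|r|\le C\sup_t|u|^3 .
\end{equation}
For a finer bound let $u'=u(x,t-s)$ and $v=|u'-u|$. The differential of $g$ has norm at most $3|u|^2/N$, and $|u|^2/N$ is a Lipschitz function of $u$. Therefore
\[
|g(u')-g(u)|\le Cv\,(|u|^2/N+v).
\]
Since $\sqrt N\le\sqrt{N'}(1+v)$, we also have
\[
|u|^2\left|\frac{u'}{N'}-\frac uN\right|\le\frac{|u|^2v}{\sqrt{NN'}}\le\frac{|u|^2}N\,v(1+v).
\]
Integrating against $e^{-s}ds$, we find that if $v\le C\epsilon(1+s)$ for all $s\geq0$, then
\begin{equation}\label{res}
|r|\le C\epsilon\,[\psi(u)+\epsilon],\qquad \psi(u)=|u|^2/N^2 .
\end{equation}

Apply (\ref{comp}) to $\tilde S=\Sigma(u)$, with $u$ given by (\ref{lin}), $x_0=0$ and $\Delta(0)=0$. By (\ref{cubic}), the distances $x'\le\gamma/2$ contribute at most
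\[
Ce^{x-\gamma}e^{2(\min(x,\gamma/2)-\gamma)}\le Ce^{2(x-\gamma)}e^{-\gamma/2}\le C\epsilon(x)^2 .
\]
For $x'=x-\ell\ge\gamma/2$, the average of $u(x',t-Y_\ell)$ equals $e^{-\ell}u(x,t)$. So (\ref{mod}) gives
\[
\bigl\langle|u(x',t-Y_\ell)-e^{-\ell}u(x,t)|\bigr\rangle\le C\epsilon(x)e^{-\ell}(1+\ell).
\]
The function $\psi$ is Lipschitz and $e^\ell\epsilon(x')=\epsilon(x)$. From (\ref{poisson}) and (\ref{res}) we get
\[
\bigl(e^{\ell K}|r(x')|\bigr)(t)\le C\epsilon(x)\left[\psi\bigl(e^{-\ell}u(x,t)\bigr)+\epsilon(x)e^{-\ell}(1+\ell)\right].
\]
Since $\int_0^\infty\psi(e^{-\ell}u)\,d\ell=|u|^2/2N$, integration over $\ell$ yields the first bound below.

\begin{theorem}\label{t1}
For every $f$ with $|f|\le1$, all $x\ge0$ and all $t$,
\begin{align}
|S-\Sigma(u)|&\le C\epsilon(x)\left(\frac{|u|^2}{1+|u|^2}+\epsilon(x)\right),\label{1a}\\
\bigl|S-\Sigma\bigl(e^{x-\gamma}G(t-x)\bigr)\bigr|&\le C\bigl(\epsilon(x)+\gamma^{-1/2}\bigr).\label{1b}
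\end{align}
In particular (\ref{main}) holds.
\end{theorem}

The second bound is trivial if $\epsilon\ge1$. Otherwise it follows from the first, using (\ref{FG}) when $x\ge\gamma/2$ and $e^{x-\gamma}\le e^{-\gamma/2}$ when $x\le\gamma/2$.

As a first example, let $f=0$ for $t<0$ and $f=1$ for $t>0$. Then $G(\tau)=\frac12[1+\erf(\tau/2\sqrt\gamma)]$. As long as $\epsilon\ll1$, formula (\ref{main}) describes the incoming front, which became multivalued in the reduced model of \cite{cm}.

\section{Depletion effects: the extinction distance}

Theorem \ref{t1} gives no information beyond $x=\gamma+\frac12\log\gamma$. To go further we show that a depleted pump stays depleted.

In this section $f$ is $C^1$ with $|f'|\le e^{\gamma}$. Differentiating (\ref{bloch}) in $t$ and using $V_t=z-Kz$ gives
\begin{equation}\label{St}
|S_t(x,t)|\le2+\int_0^x|z-Kz|\,dx' .
\end{equation}
So (\ref{bloch}) is also globally solvable in the space $C^1_b$ of bounded functions with a bounded continuous derivative. The solution depends continuously on $x$ and $f$ in that space.

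Let $h=1+n=2|a|^2$, so that $|z|^2=h(2-h)$. Since $z=V_t+V$, we have the Manley--Rowe relation
\begin{equation}\label{mr}
h_x+\tfrac12(|V|^2)_t=-|V|^2 .
\end{equation}
Next, $\frac12(|S_t|^2)_x=S_t\cdot R(V_t)S=\Rea V_t^*w$, where $w=nz_t-n_tz$. Write $w=-z_t+w_1$ with $w_1=hz_t-n_tz$. The constraints $|S|=1$ and $\Rea z^*z_t=-nn_t$ give
\[
\Rea z^*w=-h_t,\qquad |w_1|=h|S_t|,\qquad |h_t|\le|z|\,|S_t| .
\]
Therefore $\frac12(|S_t|^2)_x+h_t=\Rea V^*z_t-\Rea V^*w_1$. Moreover
\[
\Rea V^*z_t=(\Rea V^*z)_t-|z|^2-h_x .
\]
Adding (\ref{mr}), we obtain a second balance law,
\begin{equation}\label{second}
E_x+J_t=-|z|^2-|V|^2-\Rea V^*w_1,
\end{equation}
\[
E=\tfrac12|S_t|^2+2h,\qquad
J=h-\Rea V^*z+\tfrac12|V|^2=\tfrac12\bigl(h^2+|z-V|^2\bigr).
\]

Fix $t_0$ and define
\[
(P,H,Q)=\int_{-\infty}^{t_0}e^{(t-t_0)/6}\,(h,E,|V|^2)\,dt,\qquad \Pi=PH .
\]
Integrating $(e^{(t-t_0)/6}h)_t$ and using the Cauchy--Schwarz inequality gives
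\begin{equation}\label{point}
h(x,t_0)\le P/6+2\sqrt{PH}\le3\sqrt\Pi .
\end{equation}
The fluxes in (\ref{mr}) and (\ref{second}) are nonnegative, so the boundary terms at $t_0$ can be dropped. Thus we always have
\begin{equation}\label{Px}
P_x\le-\tfrac{11}{12}Q .
\end{equation}

Suppose now that $h\le1$ for all $t$. Then $|z|^2\ge h$. Since $J\le h+\frac12|z|^2+|V|^2$, equation (\ref{second}) gives
\[
H_x\le-\tfrac34P+\sqrt{2QH}.
\]
Using $P\sqrt{2QH}\le\frac23P^2+\frac34QH$ and (\ref{Px}), we arrive at
\begin{equation}\label{Pi}
\Pi_x\le\tfrac2{11}P_xH-\tfrac1{12}P^2\le0 .
\end{equation}

\begin{lemma}\label{l1}
Let $\bar\Pi(x)=\sup_{t_0}\Pi(x,t_0)$.

(i) If $\bar\Pi(x_0)\le1/16$, then $h\le3\,\bar\Pi(x_0)^{1/2}\le3/4$ for all $x\ge x_0$ and all $t$.

(ii) If $h\le1$ for all $x\ge x_0$ and all $t$, then $\bar\Pi(x)\to0$ and $\sup_th\to0$ as $x\to\infty$.
\end{lemma}

Part (i) follows from (\ref{point}), (\ref{Pi}) and the continuity of $\sup_th$ in $x$. For part (ii), $P$ is nonincreasing, so (\ref{Pi}) gives $(x-x_0)P(x)^2\le12\Pi(x_0)$. It also shows that $\Pi P^{-2/11}$ is nonincreasing while $P>0$. Hence
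\[
\Pi(x)\le H(x_0)P(x_0)^{9/11}P(x)^{2/11},
\]
which tends to zero uniformly in $t_0$. This proves the lemma.

To apply it we bound (\ref{St}). For $x\le\gamma$, (\ref{1a}) gives $|z|\le Ce^{x-\gamma}$. For $x\ge\gamma$ and $\epsilon\le1$, (\ref{1a}) and (\ref{mod}) give $|z-Kz|\le C\epsilon$. So $|S_t|\le C$ in this range, and
\begin{equation}\label{start}
\bar\Pi(x)\le C\sup_th(x,t)\qquad\text{whenever }\epsilon(x)\le1 .
\end{equation}

Define the depth of the amplified seed and the \emph{extinction distance} by
\[
m=\inf_\tau|G(\tau)|,\qquad M=m\sqrt\gamma,\qquad
x_e=\sup\{x:\ \sup_t|a(x,t)|^2>1/2\}.
\]
Put $\lambda=me^{x-\gamma}$, so that $\epsilon=\lambda/M$. By (\ref{1b}),
\begin{equation}\label{height}
\sup_t|a|^2=\frac1{1+\lambda^2}+O\!\left(\frac{1+\lambda}M\right).
\end{equation}
Let $M$ be large and let $x_1$ be the distance at which $\lambda=\sqrt M$. Up to $x_1$ the error in (\ref{1b}) is $O(M^{-1/2})$, and (\ref{height}) can equal $1/2$ only at $\lambda=1+O(1/M)$.

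The distance from $S$ to the pole $(0,-1)$ is $\sqrt{2h}$, so (\ref{1b}) gives $h\le C/M$ at $x_1$. By (\ref{start}) and Lemma \ref{l1}, $h\le CM^{-1/2}$ for all $x\ge x_1$, and $\sup_th\to0$. The leading term of (\ref{main}) is at most $1/M$ for these $x$. We have proved the following.

\begin{theorem}\label{t2}
There is an absolute constant $M_0$ such that, if $|f|\le1$, $|f'|\le e^\gamma$ and $M\ge M_0$, then
\[
\sup_{x\ge0,\;t}\left||a(x,t)|^2-\frac1{1+e^{2(x-\gamma)}|G(t-x)|^2}\right|\le\frac C{\sqrt M},
\]
\begin{equation}\label{xe}
x_e=\gamma+\log\frac1m+O(1/M),
\end{equation}
and $\sup_t|a(x,t)|\to0$ as $x\to\infty$.
\end{theorem}

If instead $M\le M_0$, taking $\epsilon$ equal to a small constant in (\ref{1b}) shows that $x_e\ge\gamma+\frac12\log\gamma-C$.

\section{Analysis of the amplified seed for a phase jump}

The system is invariant under time shifts, constant phase shifts and complex conjugation. Up to these symmetries, the jump considered in \cite{cm} is
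\begin{equation}\label{flip}
f(t)=\exp\left(\frac{i\alpha}2\tanh\frac t\delta\right).
\end{equation}
We assume $0<\alpha\le2\delta e^\gamma$, so that section 4 applies.

At $t=\pm\infty$ the pump intensity is exactly $B(x)=1/(1+e^{2(x-\gamma)})$. We measure the spike by its \emph{contrast}
\[
\mathcal C=\sup_{x,t}\,\bigl(|a(x,t)|^2-B(x)\bigr).
\]
With $\ell=x-\gamma$, the function $(1+m^2e^{2\ell})^{-1}-(1+e^{2\ell})^{-1}$ is largest at $e^{2\ell}=1/m$. Theorem \ref{t2} therefore gives
\begin{equation}\label{contrast}
\mathcal C=\frac{1-m}{1+m}+O(\gamma^{-1/8})
\end{equation}
when $m\ge\gamma^{-1/4}$. For smaller $m$, (\ref{main}) at $e^{2\ell}=\gamma^{1/4}$ gives $\mathcal C=1-O(\gamma^{-1/4})$. So (\ref{contrast}) holds for all the jumps considered. In particular, \emph{the contrast tends to 1 if and only if $m\to0$, and to 0 if and only if $m\to1$.}

It remains to compute $m$. Let $\varphi$ be the standard normal density, and put
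\[
d=\frac\delta{\sqrt{2\gamma}},\qquad \xi=\frac\tau{\sqrt{2\gamma}},\qquad
G=\int\varphi(\xi-y)\exp\left(\frac{i\alpha}2\tanh\frac yd\right)dy .
\]
Thus $m$ depends only on $\alpha$ and $d$.

\medskip\noindent\emph{Slow jumps.} The phase in this integral has slope at most $\alpha/2d$. Factoring out its value at $y=\xi$ and using $\cos s\ge1-s^2/2$ gives
\begin{equation}\label{slow}
m\ge1-\frac{\alpha^2\gamma}{4\delta^2}.
\end{equation}
So no spike forms if $\alpha/\delta\ll\gamma^{-1/2}$.

\medskip\noindent\emph{Fast jumps.} Write $f=\cos\frac\alpha2+i\sin\frac\alpha2\operatorname{sgn}t+\zeta(t/\delta)$. Then $|\zeta(y)|\le\alpha e^{-2|y|}$, so that, uniformly in $\xi$,
\begin{equation}\label{fast}
G=\cos\frac\alpha2+d\,\beta(\alpha)\varphi(\xi)+i\sin\frac\alpha2\,\erf\frac\xi{\sqrt2}+O(\alpha d^2).
\end{equation}
Here $\beta=\int\zeta\,dy$ is smooth in $\alpha$, and it is real because $\operatorname{Im}\zeta$ is odd. At $\alpha=\pi$,
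\[
\beta(\pi)=\int_{-1}^1\frac{\cos(\pi v/2)}{1-v^2}\,dv=\int_0^\pi\frac{\sin s}s\,ds=\Si(\pi)\approx1.85 .
\]
For fixed $\alpha$ and $d\to0$ we get $m\to|\cos(\alpha/2)|$. Substituting in (\ref{main}), (\ref{xe}) and (\ref{contrast}) gives the following.

\begin{theorem}\label{t3}
Fix $\alpha$ and $\ell$, and let $\gamma\to\infty$ with $\delta/\sqrt\gamma\to0$. At $x=\gamma+\ell$, uniformly in $t$,
\begin{equation}\label{profile}
|a|^2=\left[1+e^{2\ell}\left(\cos^2\frac\alpha2+\sin^2\frac\alpha2\,\erf^2\frac{t-x}{2\sqrt\gamma}\right)\right]^{-1}+o(1).
\end{equation}
The lifetime $x_e-\gamma$ tends to $-\log|\cos(\alpha/2)|\in[0,\infty]$. The contrast tends to $(1-|\cos\frac\alpha2|)/(1+|\cos\frac\alpha2|)$, which equals $\tan^2(\alpha/4)$ for $\alpha\le\pi$.
\end{theorem}

The profile (\ref{profile}) is centered at $t=x$. Its full width at half maximum $\Delta_{RS}$ is given by
\begin{equation}\label{width}
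\erf\frac{\Delta_{RS}}{4\sqrt\gamma}=\frac{\sqrt{e^{-2\ell}+\cos^2(\alpha/2)}}{|\sin(\alpha/2)|},
\end{equation}
provided the right side is less than 1. The width is proportional to $\sqrt\gamma$ and independent of $\delta$. At the same distance and for fixed $\delta$, the formula of \cite{cm} gives only $O(\log\gamma)$.

A criterion on $\alpha/\delta$ alone fails in both directions. For $\alpha=2\pi$ and $\delta=1/\gamma$ the ratio diverges, yet the contrast tends to 0. For $\alpha=\pi$ and $\delta=\gamma^{1/4}$ the ratio tends to 0, yet the contrast tends to 1.

\medskip\noindent\emph{Jumps close to $\pi$.} Let $\pi/2\le\alpha\le3\pi/2$ and let $d$ be small. Consider the explicit part of (\ref{fast}). The square of its real part differs from its value at $\xi=0$ by at most $Cd(1-e^{-\xi^2/2})$. On the other hand $\erf^2(\xi/\sqrt2)\ge1-e^{-\xi^2/2}$. Its modulus is therefore smallest at $\xi=0$, and
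\begin{equation}\label{m0}
m=|m_0(\alpha)|+O(d^2),\qquad m_0(\alpha)=\cos\frac\alpha2+\frac{d\,\beta(\alpha)}{\sqrt{2\pi}} .
\end{equation}
The function $m_0$ is decreasing on this interval. Expanding about $\pi$ gives
\begin{equation}\label{m0exp}
m_0(\alpha)=-\tfrac12(\alpha-\alpha_c)+O\bigl(d^2+d|\alpha-\alpha_c|+|\alpha-\alpha_c|^3\bigr),
\end{equation}
where
\begin{equation}\label{ac}
\alpha_c=\pi+\frac{\Si(\pi)\,\delta}{\sqrt{\pi\gamma}} .
\end{equation}
The deepest minimum of $|G|$ is thus obtained for a jump slightly larger than $\pi$. For a jump of exactly $\pi$ with $1\ll\delta\ll\sqrt\gamma$, equations (\ref{xe}) and (\ref{m0}) give
\begin{equation}\label{pilife}
x_e=\gamma+\log\frac{2\sqrt{\pi\gamma}}{\Si(\pi)\,\delta}+O\!\left(\frac1\delta+\frac\delta{\sqrt\gamma}\right).
\end{equation}

\section{The critical case: a universal spike}

When $M$ is of order one, the spike survives until its width is comparable to the relaxation time. The medium then no longer follows the fields. We show that in this regime the limit depends on the seed through a single real number $\kappa$.

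The functions
\[
u^\kappa(X,T)=e^X\bigl(\kappa+i(T-X)\bigr)
\]
solve $u_X=Ku$. We use the weight $\mu(X,T)=1+(T-X)^2$, for which (\ref{poisson}) gives
\begin{equation}\label{weight}
e^{\ell K}\mu(X,\cdot)=e^\ell\,[\mu(X+\ell,\cdot)+2\ell].
\end{equation}
By (\ref{res}) with $\epsilon=e^X$, the residual of $\Sigma(u^\kappa)$ is at most $C_\kappa e^{2X}\mu$ for $X\le0$. The constant $C_\kappa$ is bounded for bounded $\kappa$.

Consider the solution of (\ref{bloch}) that equals $\Sigma(u^\kappa)$ at $X=-L$. By (\ref{comp}) and (\ref{weight}) it satisfies
\begin{equation}\label{ancient}
|S-\Sigma(u^\kappa)|\le C_\kappa e^{2X}\mu
\end{equation}
for $-L\le X\le0$, with a constant independent of $L$. By the same two formulas, any two solutions obeying (\ref{ancient}) at $X=-L$ differ for $X\ge-L$ by at most
\[
C_\kappa e^{X-L}\,[\mu+2(X+L)].
\]
So these solutions converge locally uniformly as $L\to\infty$. By dominated convergence the limit $S^\kappa$ solves (\ref{bloch}) on the whole plane. The last estimate also shows that it is the only solution obeying a bound (\ref{ancient}) for all $X\le0$.

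Now suppose that a seed satisfies, for all $\tau$,
\begin{equation}\label{hyp}
|F(\gamma,t_*+\tau)-c(\kappa+i\tau)|\le A\,\frac{1+\tau^2}\gamma,\qquad
|\kappa|\le A,\quad \frac1A\le|c|\sqrt\gamma\le A,
\end{equation}
with $\gamma\ge A^2$. A constant phase shift makes $c$ positive. Put
\begin{equation}\label{XT}
L=-\log c,\qquad X=x-\gamma-L,\qquad T=t-t_*-L .
\end{equation}
At $x=\gamma$ we have $|u|^2/N\le|u|\le C_A\gamma^{-1/2}\mu$. There, by (\ref{1a}), (\ref{hyp}) and (\ref{ancient}) respectively, each of
\[
|S-\Sigma(u)|,\qquad|\Sigma(u)-\Sigma(u^\kappa)|,\qquad|\Sigma(u^\kappa)-S^\kappa|
\]
is at most $C_A\mu/\gamma$. Applying (\ref{comp}) and (\ref{weight}) from $x_0=\gamma$ proves the next statement.

\begin{theorem}\label{t4}
For each real $\kappa$ there is a unique solution $S^\kappa$ of (\ref{bloch}) on the plane, with $|S^\kappa|=1$, that satisfies (\ref{ancient}) for $X\le0$. Under (\ref{hyp}), for all $x\ge\gamma$ and all $t$,
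\[
|S(x,t)-S^\kappa(X,T)|\le C_A\,\gamma^{-1/2}e^X\bigl[1+(T-X)^2+x-\gamma\bigr].
\]
On bounded sets of $(X,T)$ the error is $O(\gamma^{-1/2}\log\gamma)$.
\end{theorem}

\noindent\emph{Which seeds satisfy (\ref{hyp}).} For large $\gamma$, the condition holds whenever $|G|=O(\gamma^{-1/2})$ at a point $\tau_*$ where $|G'|$ is of exact order $\gamma^{-1/2}$. To see this, remove the terms $k=0,1$ from
\[
F(\gamma,\cdot)=e^{-\gamma}\sum_{k\ge0}\frac{\gamma^k}{k!}K^kf
\]
and call the rest $F_2$. The change is at most $(1+\gamma)e^{-\gamma}$.

The kernel of $K^j$ is a unimodal gamma density of height $O(j^{-1/2})$, so its total variation is $O(j^{-1/2})$. Splitting $K^k$ into two nearly equal factors gives $|(K^kf)''|\le C/k$, and hence $|F_2''|\le C/\gamma$.

The difference $F_2(\gamma+\tau)-G(\tau)$ is thus $O(\gamma^{-1/2})$ with second derivative $O(1/\gamma)$. By interpolation its first derivative is $O(\gamma^{-3/4})$. Taylor's formula now gives (\ref{hyp}) with
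\[
c=-iF_2'(\gamma+\tau_*),\qquad \kappa+i\tau_0=F_2(\gamma+\tau_*)/c,\qquad t_*=\gamma+\tau_*-\tau_0 .
\]

\medskip\noindent\emph{The value of $\kappa$ for a phase jump.} Take (\ref{flip}) with $\alpha=\pi+\eta/\sqrt\gamma$, where $\delta$ and $\eta$ are fixed. For independent Poisson variables $\nu_\gamma,\nu'_y$ of means $\gamma,y$,
\[
\Pr(Y_\gamma\le y)=\Pr(\nu_\gamma\le\nu'_y),\qquad p_\gamma(y)=\Pr(\nu_\gamma-\nu'_y=1).
\]
At $y=\gamma$ these equal $\frac12+\frac12e^{-2\gamma}I_0(2\gamma)$ and $e^{-2\gamma}I_1(2\gamma)$. Both $e^{-2\gamma}I_j(2\gamma)$ are $(4\pi\gamma)^{-1/2}+O(\gamma^{-3/2})$. Also $p_\gamma'=\Pr(\nu_\gamma-\nu'_y=2)-\Pr(\nu_\gamma-\nu'_y=1)$, so Fourier inversion gives
\[
|p_\gamma'|\le\frac1{2\pi}\int_{-\pi}^\pi|s|\,e^{-\gamma(1-\cos s)}ds\le C/\gamma .
\]
The atom and the jump of $p_\gamma$ at $y=0$ are exponentially small. Averaging the decomposition of $f$ used for (\ref{fast}), we obtain
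\[
F(\gamma,\gamma+\tau)=-\frac\eta{2\sqrt\gamma}+\frac{\Si(\pi)\delta+i(2\tau+1)}{\sqrt{4\pi\gamma}}
+O_{\delta,\eta}\!\left(\frac{1+\tau^2}\gamma\right).
\]
This is (\ref{hyp}) with
\begin{equation}\label{kappa}
\kappa=\frac{\Si(\pi)\,\delta-\sqrt\pi\,\eta}2,\qquad c=\frac1{\sqrt{\pi\gamma}},\qquad t_*=\gamma-\frac12 .
\end{equation}
The $\pi$ jump of \cite{cm} therefore converges to $S^\kappa$ with $\kappa=\Si(\pi)\delta/2$. The jump of amplitude $\alpha_c$ converges to $S^0$.

\medskip\noindent\emph{The solution $S^0$ has full height at every distance.} Its component $z$ is imaginary. So $S^0=(i\sin\theta,\cos\theta)$, with $\theta$ continuous and $\theta_X=K\sin\theta$.

For $\alpha=\alpha_c$, (\ref{hyp}) and (\ref{weight}) show that $u\to u^0$ pointwise in $(X,T)$. Letting $\gamma\to\infty$ in (\ref{1a}) then gives
\[
|S^0-\Sigma(u^0)|\le Ce^X\qquad\text{for }X\le0\text{ and all }T .
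\]
The integral $P(X,T)$ of section 4, with $t_0=T$, therefore satisfies $\limsup_{|T|\to\infty}P(X_0,T)\le Ce^{2X_0}$. It is nonincreasing in $X$ by (\ref{Px}), and $X_0$ may be arbitrarily negative. Hence $P(X,T)\to0$ as $|T|\to\infty$, for every $X$.

Since $|\theta_X|\le\sqrt{2P}$, it follows that $\theta(X,T)-\theta(X_0,T)\to0$ as $|T|\to\infty$. For very negative $X_0$, a branch of $\theta(X_0,T)$ is uniformly close to $2\arctan(e^{X_0}(T-X_0))$, which runs from $-\pi$ to $\pi$. So $\theta(X,\cdot)$ has a zero, and $|a|=1$ there.

Consequently $x_e-\gamma-\frac12\log\gamma\to\infty$ for $\alpha=\alpha_c$ and fixed $\delta$. Note also that $S^0\neq\Sigma(u^0)$, because $|\theta_X|\le1$ while $\Sigma(u^0)$ would require $|\theta_X|=2e^X$ at $T=X$. The error in (\ref{1a}) therefore need not vanish when $\epsilon$ is of order one. In this sense the range of Theorem \ref{t1} is optimal.

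\section{Long distances: a spike that never dies}

The previous section concerns a limit. We now fix a large $\gamma$ and use a shooting argument in $\alpha$ to find a jump with $x_e=\infty$.

Let $\pi e^{-\gamma}\le\delta\le d_0\sqrt\gamma$, and put
\[
\omega=\Lambda(\gamma^{-1/2}+d^2),\qquad \alpha_\pm=\alpha_c\pm\omega .
\]
We choose first $\Lambda$ large, then $d_0$ small and $\gamma$ large, so that $\omega$ is small. By (\ref{m0exp}),
\[
m_0(\alpha_-)\ge\omega/3,\qquad m_0(\alpha_+)\le-\omega/3 .
\]
Since $m_0$ is decreasing, (\ref{m0}) gives $m\ge\omega/4$, and hence $M\ge\Lambda/4$, for every $\alpha\in[\pi/2,3\pi/2]$ outside $(\alpha_-,\alpha_+)$. All these spikes die, by Theorem \ref{t2}.

Consider the compact rectangle $\mathcal R=[\alpha_-,\alpha_+]\times[-\infty,\infty]$ of pairs $(\alpha,t)$. The operator $K$ preserves limits at $t=\pm\infty$. So $S$ defines a continuous map from $\mathcal R$ to the sphere, which varies continuously with $x$.

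On the boundary $\partial\mathcal R$, the explicit part of (\ref{fast}) crosses the real axis only at $m_0(\alpha_-)>0$ and $m_0(\alpha_+)<0$. It stays at distance at least $\omega/3$ from the origin, while the remainder in (\ref{fast}) is $O(\omega/\Lambda)$. Thus $G$ winds exactly once around the origin along $\partial\mathcal R$, and $|G|\ge\omega/4$ there.

Define $x_1$ by $e^{x_1-\gamma}=\sqrt\Lambda/\omega$. Then $\epsilon(x_1)\le\Lambda^{-1/2}$, so $x_1\le\gamma+\frac12\log\gamma$. By (\ref{1b}), at this distance $S$ is within $C\Lambda^{-1/2}$ of $\Sigma(e^{x_1-\gamma}G)$ on all of $\mathcal R$. On $\partial\mathcal R$ both maps are within $C\Lambda^{-1/2}$ of the pole $(0,-1)$. They therefore have the same Brouwer degree at the opposite pole $(0,1)=\Sigma(0)$, namely $\pm1$.

For $x\ge x_1$ the image of $\partial\mathcal R$ never meets $(0,1)$. On the sides $\alpha=\alpha_\pm$ this follows from (\ref{start}) and Lemma \ref{l1}(i). On the sides $t=\pm\infty$ it follows from $|a|^2=B(x)<1$. The degree thus remains $\pm1$. So for every $x\ge x_1$ there are an amplitude $\alpha(x)$ and an instant at which $|a|=1$.

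Let $\alpha^*$ be a limit of $\alpha(x_k)$ along a sequence $x_k\to\infty$, and suppose that $x_e<\infty$ for $\alpha^*$. Lemma \ref{l1}(ii) gives a distance $x'$ with $\bar\Pi(x')<1/16$. By continuous dependence in $C^1_b$, the same inequality holds for $\alpha(x_k)$ when $k$ is large. Lemma \ref{l1}(i) then gives $|a|^2\le3/8$ for these jumps at all $x\ge x'$. This contradicts $|a|=1$ at $x_k$, and completes the proof of the last result.

\begin{theorem}\label{t5}
There are absolute constants $\Lambda,d_0,\gamma_0$ with the following property. Let $\gamma\ge\gamma_0$ and $\pi e^{-\gamma}\le\delta\le d_0\sqrt\gamma$, and let $W$ be the interval of amplitudes
\[
\left|\alpha-\pi-\frac{\Si(\pi)\,\delta}{\sqrt{\pi\gamma}}\right|\le\Lambda\left(\frac1{\sqrt\gamma}+\frac{\delta^2}{2\gamma}\right).
\]

(i) For every $x\ge\gamma+\frac12\log\gamma$, some jump (\ref{flip}) with $\alpha\in W$ restores the pump completely at that distance: $|a(x,t)|=1$ for some $t$.

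(ii) For some $\alpha^*\in W$, one has $\sup_t|a(x,t)|^2>1/2$ at arbitrarily large $x$.

(iii) For $\alpha\in[\pi/2,3\pi/2]$ outside $W$, the spike dies at the distance (\ref{xe}), with $m$ given by (\ref{m0}).
\end{theorem}

\section{Discussion and conclusion}

For a weak seed, the amplifier averages the input over a time $\sqrt{2\gamma}$ before the pump is affected. The spike is then controlled by the smallest modulus $m$ of this average. Its contrast is $(1-m)/(1+m)$. When $m\gg\gamma^{-1/2}$, it outlives the rest of the pump by $\log(1/m)$ gain lengths. A fast jump matters only through its amplitude modulo $2\pi$, unless that amplitude is close to $\pi$. There its duration enters through the parameter (\ref{kappa}) of the universal spike, and a suitably tuned amplitude gives a spike that never dies.

We have made no simulations. Those reported in \cite{cm} have $\gamma=5$, which need not lie in the asymptotic range, but they show the same trends. Their spike fades as $\delta$ grows to 3, to be compared with $\sqrt{2\gamma}\approx3.2$. It is weak for $\alpha=\pi/2$ and dies off for $\alpha=\pi/4$, where $\tan^2(\alpha/4)$ is about $0.17$ and $0.04$.

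Several questions remain open here. We have not evaluated the constants in the error bounds or treated a total intensity that varies within the pulse. We have also not shown that $\alpha^*$ is unique, or determined how fast the lifetime grows as $\alpha$ approaches it.

\begin{thebibliography}{99}
\bibitem{cm} J.-G. Caputo and A. Maimistov, \textit{A simple theory for the Raman spike}, arXiv:nlin/0309038 (2003).

\bibitem{dwc} K. Dr\"uhl, R. G. Wenzel and J. L. Carlsten, Phys. Rev. Lett. 51, 1171 (1983).

\bibitem{wcd} R. G. Wenzel, J. L. Carlsten and K. Dr\"uhl, J. Stat. Phys. 39, 621 (1985).

\bibitem{eb} J. C. Englund and C. M. Bowden, Phys. Rev. Lett. 57, 2661 (1986); Phys. Rev. A 42, 2870 (1990).

\bibitem{msc} D. C. MacPherson, R. C. Swanson and J. L. Carlsten, Phys. Rev. A 39, 6078 (1989).

\bibitem{chu} F. Y. F. Chu and A. C. Scott, Phys. Rev. A 12, 2060 (1975).

\bibitem{menyuk} C. R. Menyuk, Phys. Rev. Lett. 62, 2937 (1989).

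\bibitem{kaup} D. J. Kaup, Physica D 19, 125 (1986).

\bibitem{da} K. Dr\"uhl and G. Alsing, Physica D 20, 429 (1986).

\bibitem{cl} C. Claude and J. Leon, \textit{Theory of pump depletion and spike formation in stimulated Raman scattering}, arXiv:solv-int/9503002 (1995).

\bibitem{carman} R. L. Carman, F. Shimizu, C. S. Wang and N. Bloembergen, Phys. Rev. A 2, 60 (1970).

\bibitem{rm} M. G. Raymer and J. Mostowski, Phys. Rev. A 24, 1980 (1981).

\bibitem{rlw} M. G. Raymer, Z. W. Li and I. A. Walmsley, Phys. Rev. Lett. 63, 1586 (1989).
\end{thebibliography}
\end{document}
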